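\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Recurrence of Markov shifts]{On the recurrence of Markov shifts: polynomial patterns and Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a recurrent Markov shift satisfies the polynomial Szemer\'edi theorem if and only if all its Cartesian powers are conservative. No regularity of the transition probabilities is assumed. For $k$ polynomials which, together with their differences, have degree $D\geq2$, conservativity of the power of order $\max(kD,4)$ is enough, and this order is optimal. We also obtain a polynomial Szemer\'edi theorem relative to the set of return times of a Markov chain.
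\end{abstract}
\maketitle

\section{Introduction}

\subsection{Recurrence in infinite measure}
Furstenberg's multiple recurrence theorem \cite{Fu} and its polynomial extension by Bergelson and Leibman \cite{BL} hold for every probability preserving transformation. When the invariant measure is infinite, their conclusions become properties that a transformation may or may not have. General references are \cite{AaBook} and \cite{DSsurvey}.

Let $T$ be an invertible measure preserving transformation of a $\sigma$-finite space $(\Omega,\mu)$. It is \textbf{$k$-recurrent} if for every set $A$ of positive measure there is $n\geq1$ such that $\mu(A\cap T^{-n}A\cap\dots\cap T^{-kn}A)>0$. It is \textbf{conservative} if it is $1$-recurrent, and \textbf{multiply recurrent} if it is $k$-recurrent for all $k$. It is \textbf{polynomially recurrent} if for all $p_1,\dots,p_k\in\ZZ[x]$ vanishing at $0$ and every $A$ of positive measure, there is $n\geq1$ such that
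\[\mu\bigl(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_k(n)}A\bigr)>0.\]
The \textbf{conservative index} of $T$ is the supremum of the integers $m$ for which the Cartesian power $T\times\dots\times T$ with $m$ factors is conservative.

In general these notions are quite different. A $k$-recurrent transformation need not be $(k+1)$-recurrent \cite{EHH}, and an infinite conservative index does not imply multiple recurrence \cite{GHPSW}. Danilenko and Silva \cite{DS}, who studied polynomial recurrence in infinite measure, constructed multiply recurrent transformations that are not polynomially recurrent.

\subsection{Markov shifts}
Consider an irreducible recurrent Markov chain on a countable set $\mathcal S$, and fix a state $o$. Normalize the stationary measure of the chain so that $o$ has mass $1$, and let $\mu$ be the corresponding Markov measure on $\Omega=\mathcal S^{\ZZ}$. The left shift $T$ on $(\Omega,\mu)$ is called a \textbf{Markov shift}. It is conservative and ergodic, and $\mu$ is infinite exactly when the chain is null recurrent. We call $T$ \textbf{aperiodic} if the chain is.

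The restriction of $\mu$ to $\Omega_0:=\{x:\ x_0=o\}$ is a probability measure. We denote by $\tau$ the first return time to $\Omega_0$; any probability distribution on $\NN=\{1,2,\dots\}$ can occur as the law of $\tau$. The \textbf{renewal sequence} of the chain is
\[u_n:=\mu(\Omega_0\cap T^{-n}\Omega_0),\qquad n\geq0.\]
For a finite set $F=\{t_0<\dots<t_r\}\subset\ZZ$, the Markov property gives
\begin{equation}\label{eq:uF}
u(F):=\mu\Bigl(\bigcap_{t\in F}T^{-t}\Omega_0\Bigr)=\prod_{j=1}^r u_{t_j-t_{j-1}}.
\end{equation}
The conservative index is at least $m$ if and only if $\sum_n u_n^m=\infty$; see \cite{KP}. For arithmetic progressions, the recurrence of Markov shifts was determined by Aaronson and Nakada \cite{AN}.

\begin{theorem}\label{thm:AN}
A Markov shift is $k$-recurrent if and only if its conservative index is at least $k$.
\end{theorem}

\subsection{Polynomial patterns}
Theorem \ref{thm:AN} leaves open the polynomial problem: which Markov shifts are polynomially recurrent? In particular, can the counterexamples of \cite{DS} be Markov shifts? We know of no earlier answer. The difficulty is that the divergence of $\sum u_n^m$ does not say \emph{where} $u_n$ is large. Renewal sequences can be very irregular, and the values of a nonlinear polynomial form a sparse set.

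We solve this problem: \emph{a Markov shift is polynomially recurrent if and only if its conservative index is infinite} (Corollary \ref{cor:main}).

This is deduced from a quantitative statement, Theorem \ref{thm:main}. For $k$ polynomials of degree at most $D$, any conservative index larger than $3(k+3)D$ is sufficient. If $D\geq2$ and the polynomials and their differences all have degree $D$, then the index
\[\max(kD,4)\]
is sufficient, and it cannot be lowered for any value of $k$ or $D$. For instance, the squares form a set of recurrence for every Markov shift of conservative index $4$, but not for every Markov shift of conservative index $3$.

There is also a combinatorial consequence (Corollary \ref{cor:relative}). When the conservative index is infinite, the set of return times to $o$ almost surely satisfies the polynomial Szemer\'edi theorem: each of its subsets of positive relative upper density contains every polynomial pattern.

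\subsection{Renewal estimates}
Our argument has two parts. The ergodic part is a second moment computation, in the tradition of the R\'enyi inequalities of \cite{Aa77}, \cite{AN} and \cite{AN2}. It requires pointwise bounds on $u_n$. Such bounds are classical when the tail of $\tau$ is regularly varying \cite{GL, CD}, and they are known under some other regularity hypotheses \cite{Uc, KT}. Since we have no hypothesis of this kind, we prove bounds that hold only at selected scales. These scales are a one-sided variant of P\'olya peaks (see \cite{DrSh}), and we show that conservativity of a Cartesian power produces enough of them.

\subsection{Non-recurrence}
All our negative results come from the following standard observation.

\begin{lemma}\label{lem:nonrec}
Let $T$ be a Markov shift with $\mu(\Omega)=\infty$. Let $(F_n)_{n\geq1}$ be finite subsets of $\ZZ$, each containing $0$ and some other point, such that $\sum_n u(F_n)<\infty$. Then there is $A\subset\Omega_0$ with $\mu(A)>0$ and $\bigcap_{t\in F_n}T^{-t}A=\varnothing$ for all $n$.
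\end{lemma}
\begin{proof}
Choose $n_0$ with $\sum_{n>n_0}u(F_n)<1$. The set
\[A':=\Omega_0\setminus\bigcup_{n>n_0}\bigcap_{t\in F_n}T^{-t}\Omega_0\]
has positive measure, and it works for all $n>n_0$. Since $T$ is ergodic and $\mu$ is infinite, almost no point is periodic. Each non-periodic point lies in a cylinder $C$ such that $C\cap T^{-t}C=\varnothing$ for all nonzero $t\in F_1\cup\dots\cup F_{n_0}$. There are countably many cylinders, so $A:=A'\cap C$ has positive measure for one such $C$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{sec:renewal} contains the estimates on renewal sequences. Section \ref{sec:recurrence} contains the recurrence theorem and its consequences. The examples showing optimality are in Section \ref{sec:examples}.

\section{Renewal sequences}\label{sec:renewal}

\subsection{Framework}
In this section $\tau$ is a random variable with values in $\NN$ whose support has greatest common divisor $1$. Let $(S_r)_{r\geq0}$ be the random walk started at $0$ whose steps $\tau_1,\tau_2,\dots$ are independent copies of $\tau$, so that $u_n=\sum_r\PP(S_r=n)$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the law of $\tau$ and on fixed parameters such as $m$ and $\beta$, but not on the variables $K,M,N,n,\theta$.

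For $x>0$ we set
\[L(x):=\EE\min(\tau,x),\qquad \kappa(x):=x/L(x).\]
Both functions are continuous and nondecreasing. We have $L(x)=x$ for $x\leq1$, and $\PP(\tau\geq x)\leq1/\kappa(x)$. The next inequality is due to Erickson \cite{Er}; it does not need aperiodicity.

\begin{fact}\label{fact:erickson}
For all $x>0$ we have $\kappa(x)\leq\sum_{n<x}u_n\leq2\kappa(x)$.
\end{fact}
\begin{proof}
The sum is $\EE\nu$, where $\nu=\min\{r:\ S_r\geq x\}$. Since $x\leq\sum_{i\leq\nu}\min(\tau_i,x)\leq2x$, Wald's identity gives $x\leq L(x)\,\EE\nu\leq2x$.
\end{proof}

We decompose $(u_n)$ according to the number of steps. For $K>0$, let $G$ be independent of the walk, with $\PP(G=r)=K^r/(1+K)^{r+1}$ for $r\geq0$, and let $\xi:=S_G$. We have $\EE\min(\xi,x)\leq KL(x)$ and $\PP(\xi=n)\leq u_n/K$, whence
\begin{equation}\label{eq:tails}
\PP(\xi\geq x)\leq K/\kappa(x),\qquad \PP(\xi<x)\leq2\kappa(x)/K.
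\end{equation}
Let $w_K$ be the law of the sum $\xi_1+\xi_2+\xi_3$ of three independent copies of $\xi$. The sum of three independent copies of $G$ equals $r$ with probability $\binom{r+2}2K^r/(1+K)^{r+3}$. This is at most $1/K$, and its integral over $K\in(0,\infty)$ is $1/2$. Hence
\begin{equation}\label{eq:decomp}
u_n\geq Kw_K(n),\qquad u_n=2\int_0^\infty w_K(n)\,dK.
\end{equation}

For $|\theta|\leq1/2$, let $\varphi(\theta):=\EE e^{2\pi i\theta\tau}$. The characteristic function of $\xi$ is
\[\Phi_K(\theta):=\frac1{1+K(1-\varphi(\theta))}.\]
Since $\operatorname{Re}(1-\varphi)\geq0$, we have
\begin{equation}\label{eq:Phi}
|\Phi_K|^2\leq\operatorname{Re}\Phi_K,\qquad \frac1{1+K|1-\varphi|}\leq|\Phi_K|\leq\frac{\sqrt2}{1+K|1-\varphi|}.
\end{equation}

\subsection{A concentration estimate}
For $K>0$, define
\[\lambda(K):=\inf_{y\geq1}\,L(y)\max\Bigl(1,\frac K{\kappa(y)}\Bigr)^{1/2}.\]
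This function is nondecreasing, and it equals $1$ for $K\leq1$.

\begin{proposition}\label{prop:conc}
For all $K>0$,
\[\int_{-1/2}^{1/2}|\Phi_K|^2\leq\frac C{K\lambda(K)}.\]
\end{proposition}

The proof combines two lemmas. The first controls $\Phi_K$ on an interval around $0$, and the second locates the points where $\varphi$ is close to $1$.

\begin{lemma}\label{lem:fejer}
For $K>0$ and $M\geq1$,
\[\int_{|\theta|\leq1/(2M)}|\Phi_K|^2\leq\frac{\pi^2}{KL(M)}.\]
\end{lemma}
\begin{proof}
Let $q=\lfloor M\rfloor$. The Fej\'er kernel $F(\theta)=\sum_{|n|<q}(1-|n|/q)e^{2\pi in\theta}$ is nonnegative, and it is at least $4q/\pi^2\geq2M/\pi^2$ for $|\theta|\leq1/(2M)$. By \eqref{eq:Phi} and \eqref{eq:tails},
\[\int F|\Phi_K|^2\leq\int F\operatorname{Re}\Phi_K\leq\PP(\xi<M)\leq\frac{2M}{KL(M)}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:location}
Let $0<\beta\leq1/3$. Let $N\geq1$ and $\ell>0$ be such that $L(y)\geq\ell\,(y/N)^\beta$ for $1\leq y\leq N$. If $1\leq M\leq N$ and $|\theta|=1/(2M)$, then
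\[\frac N\ell\,|1-\varphi(\theta)|\geq c\,\Bigl(\frac\ell{L(M)}\Bigr)^{\frac{1+\beta}{1-\beta}}\Bigl(\frac NM\Bigr)^{\frac{1-3\beta}{1-\beta}}.\]
\end{lemma}
\begin{proof}
With $s:=|1-\varphi(\theta)|$, the inequality to be proved reads
\begin{equation}\label{eq:goal}
s\geq\frac c{ML(M)}\Bigl[\ell\Bigl(\frac M{NL(M)}\Bigr)^\beta\Bigr]^{\frac2{1-\beta}}.
\end{equation}
Fix $M_0$ with $\PP(\tau\leq M_0)\geq1/2$. If $M\leq M_0$, then $s$ is bounded below by aperiodicity. Moreover $\ell\leq N^\beta$ (take $y=1$), so \eqref{eq:goal} holds in this case.

Suppose that $M>M_0$. Put $a:=\EE[\tau;\tau\leq M]\geq1/2$, $q:=L(M)/M$ and $t:=\pi\tau/M$. Then $\EE(1-\cos t)\leq s$, $|\EE\sin t|\leq s$ and $\PP(\tau>M)\leq q$. Since $\sin^2t\leq2(1-\cos t)$, the Cauchy--Schwarz inequality gives $|\EE[\sin t;\tau>M]|\leq\sqrt{2qs}$. On $\{\tau\leq M\}$ we have $0\leq t\leq\pi$, hence $t\leq\sin t+3(1-\cos t)$. Therefore
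\[\frac{\pi a}M=\EE[t;\tau\leq M]\leq4s+\sqrt{2qs}.\]
If $s\leq q$, this yields $a/M\leq2\sqrt{qs}$. The same inequality holds if $s>q$, because $a/M\leq q$. Thus
\begin{equation}\label{eq:sa}
s\geq\frac{a^2}{4ML(M)}.
\end{equation}

It remains to bound $a$ from below. The number $y:=a/q$ lies in $[1/2,M]$, and $L(y)\leq a+y\,\PP(\tau>M)\leq2a$. On the other hand $L(y)\geq\frac12\ell\,(y/N)^\beta$, where the factor $\frac12$ covers the case $y<1$. Hence
\[a^{1-\beta}\geq\frac\ell4\Bigl(\frac M{NL(M)}\Bigr)^\beta,\]
and \eqref{eq:goal} follows from \eqref{eq:sa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Since $|\Phi_K|\leq1$, we may assume that $K\geq1$. Let $\ell:=\lambda(K)$ and $N:=K\ell$. We claim that $L(y)\geq\ell\,(y/N)^{1/3}$ for $1\leq y\leq N$. If $\kappa(y)>K$, then even $L(y)\geq\ell$. Otherwise $\ell^2\leq L(y)^3K/y$, which is the claim.

For $j\geq0$, let
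\[E_j:=\{\theta:\ K|1-\varphi(\theta)|\leq2^j\},\qquad M_j:=\min\Bigl(N,\frac1{2\max E_j}\Bigr).\]
Then $L(M_j)\geq c\,2^{-j/2}\ell$. This follows from the claim if $M_j=N$, and from Lemma \ref{lem:location} with $\beta=1/3$ otherwise. The symmetric set $E_j$ is contained in $\{|\theta|\leq1/(2M_j)\}$, and $|\Phi_{2^{-j}K}|\geq1/2$ on $E_j$. By Lemma \ref{lem:fejer},
\[|E_j|\leq\frac{4\pi^2\,2^j}{KL(M_j)}\leq\frac{C\,2^{3j/2}}N.\]
Since $|\Phi_K|\leq C2^{-j}$ outside $E_{j-1}$, we get $\int|\Phi_K|^2\leq C\sum_j4^{-j}|E_j|\leq C/N$.
\end{proof}

\begin{corollary}\label{cor:wK}
For $K>0$ and $n\geq0$ we have $w_K(n)\leq C/(K\lambda(K))$. For $n\geq1$,
\[w_K(n)\leq\frac C{K\lambda(K)}\min\Bigl(\frac K{\kappa(n)},\frac{\kappa(n)}K\Bigr).\]
\end{corollary}
\begin{proof}
By Fourier inversion, each value of $\xi_1+\xi_2$ has probability at most $\int|\Phi_K|^2$. This gives the first bound. If $\xi_1+\xi_2+\xi_3=n\geq1$, then some $\xi_i$ is at least $n/3$, and also $\xi_3<2n$. In each case we condition on that variable and use \eqref{eq:tails}, together with $\kappa(n)\leq3\kappa(n/3)$ and $\kappa(2n)\leq2\kappa(n)$.
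\end{proof}

\subsection{Cartesian powers}
We can now pass from the conservative index to the growth of $L$.

\begin{proposition}\label{prop:powers}
Let $m>3$. If $\sum_nu_n^m=\infty$, then $\sum_{i\geq0}2^iL(2^i)^{-m}=\infty$. In particular, for every $\alpha>1/m$ there are arbitrarily large $N$ such that $L(N)\leq N^\alpha$.
\end{proposition}
\begin{proof}
For $j\geq0$, let $v_j(n):=\int_{2^j}^{2^{j+1}}w_K(n)\,dK$ and $b_j:=1/\lambda(2^j)$. Then $\sum_nv_j(n)=2^j$ and $v_j(n)\leq Cb_j$. By \eqref{eq:decomp}, the sequence $u-2\sum_jv_j$ is summable, so it is enough to estimate $\sum_jv_j$. We use the inequality $(\sum_ja_j)^m\leq m\sum_ja_j(\sum_{i\geq j}a_i)^{m-1}$, valid for convergent nonnegative series, and then H\"older's inequality:
\begin{align*}
\sum_n\Bigl(\sum_jv_j(n)\Bigr)^m&\leq C\sum_j2^j\Bigl(\sum_{i\geq j}b_i\Bigr)^{m-1}\\
&\leq C\sum_j2^j\sum_{i\geq j}2^{(i-j)/2}b_i^{m-1}\leq C\sum_j2^jb_j^{m-1}.
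\end{align*}
Let $\chi(r):=\min(r^{-1},r^{(m-3)/2})$. By the definition of $\lambda$,
\[2^jb_j^{m-1}=\sup_{y\geq1}\frac y{L(y)^m}\,\chi\Bigl(\frac{\kappa(y)}{2^j}\Bigr)\leq C\sum_{i\geq0}\frac{2^i}{L(2^i)^m}\,\chi\Bigl(\frac{\kappa(2^i)}{2^j}\Bigr),\]
since $L$ and $\kappa$ vary by a factor at most $2$ on $[2^i,2^{i+1}]$. As $m>3$, the sums $\sum_j\chi(r2^{-j})$ are bounded uniformly in $r>0$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{Peaks}
From now on $0<\beta<1/3$, and we write
\[\sigma:=\frac\beta{1-\beta}<\frac12.\]

\begin{definition}
A real number $N\geq1$ is a \textbf{$\beta$-peak} if $L(y)\geq L(N)\,(y/N)^\beta$ for all $y\in[1,N]$.
\end{definition}

Taking $y=1$ shows that $\kappa(N)\geq N^{1-\beta}$ at a $\beta$-peak. Nothing is required of $L$ beyond $N$.

\begin{theorem}\label{thm:peak}
Let $N$ be a $\beta$-peak.
\begin{enumerate}
\item[\rm(a)] For all $n\geq1$, we have $u_n\leq\dfrac C{L(N)}\max\Bigl(1,\dfrac Nn\Bigr)^\sigma$.
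\item[\rm(b)] For every $\Lambda\geq1$ there are $c>0$ and $N_0$, independent of $N$, such that $u_n\geq c/L(N)$ whenever $N\geq N_0$ and $N/\Lambda\leq n\leq\Lambda N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\ell:=L(N)$ and $K_0:=\kappa(N)=N/\ell$. For all $y\geq1$ we have $L(y)\geq\ell\min(1,\kappa(y)/K_0)^\sigma$. This is clear for $y\geq N$, and for $y\leq N$ it is a restatement of the peak condition. Since $\sigma<1/2$, it follows that
\begin{equation}\label{eq:lambda}
\lambda(K)\geq\ell\min(1,K/K_0)^\sigma\qquad\text{for all }K>0.
\end{equation}

(a) By \eqref{eq:decomp}, Corollary \ref{cor:wK} and \eqref{eq:lambda},
\begin{align*}
u_n&\leq\frac C\ell\int_0^\infty\min\Bigl(\frac K{\kappa(n)},\frac{\kappa(n)}K\Bigr)\max\Bigl(1,\frac{K_0}K\Bigr)^\sigma\frac{dK}K\\
&\leq\frac C\ell\max\Bigl(1,\frac{K_0}{\kappa(n)}\Bigr)^\sigma.
\end{align*}
Moreover $K_0/\kappa(n)\leq\max(1,N/n)$, because $L$ and $\kappa$ are nondecreasing.

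\smallskip
(b) Here constants may depend on $\Lambda$, and $N$ is large. We first find an interval of length proportional to $N$ on which the bound holds. Let $\veps:=1/(24\Lambda)$ and $K:=\veps K_0$. By \eqref{eq:tails}, $\PP(\xi\geq2\veps N)\leq1/2$. So $w_K$ gives mass at least $1/8$ to $[0,N/(4\Lambda))$, and this interval contains an integer $n_0$ with $w_K(n_0)\geq1/(8N)$.

Let $\gamma:=(1-3\beta)/(1-\beta)\in(0,1)$. Lemma \ref{lem:location} gives $K_0|1-\varphi(\theta)|\geq c(N|\theta|)^\gamma$ for $1/(2N)\leq|\theta|\leq1/2$. Hence $(N|\theta|)^\gamma|\Phi_K(\theta)|\leq C$ for all $|\theta|\leq1/2$. By Fourier inversion, Proposition \ref{prop:conc} and \eqref{eq:lambda},
\[|w_K(n)-w_K(n_0)|\leq2\pi|n-n_0|^\gamma\int|\theta|^\gamma|\Phi_K(\theta)|^3\,d\theta\leq\frac CN\Bigl(\frac{|n-n_0|}N\Bigr)^\gamma.\]
So there is $\delta\in(0,1/(4\Lambda))$, independent of $N$, such that $w_K\geq1/(16N)$ on $I:=[n_0,n_0+\delta N]\cap\ZZ$. By \eqref{eq:decomp}, we have $u\geq\veps/(16\ell)$ on $I$.

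Now let $N/\Lambda\leq n\leq\Lambda N$. The set $J:=n-I$ consists of more than $\delta N$ consecutive integers of $[1,\Lambda N]$. By the strong Markov property at the first visit to $J$,
\[u_n\geq\frac\veps{16\ell}\,\PP\bigl((S_r)\text{ visits }J\bigr).\]
The walk visits $J$ if it passes $\Lambda N$ using only steps of size at most $\delta N$. We show that this has probability bounded below.

Let $a:=\EE[\tau;\tau\leq\delta N]$ and $\eta:=(\delta/2)^{1/(1-\beta)}$. Since $\PP(\tau>\delta N)\leq1/(\delta K_0)$, the peak condition at $\eta N$ gives
\[\ell\eta^\beta\leq L(\eta N)\leq a+\frac{\eta N}{\delta K_0}=a+\frac{\ell\eta^\beta}2.\]
Thus $a\geq c\ell$, and $r:=\lceil8\Lambda N/a\rceil\leq CK_0$. The first $r$ steps are all at most $\delta N$ with probability at least $(1-1/(\delta K_0))^r\geq c$, because $K_0$ is large. Conditionally on this event, these steps are independent, with mean $a'\geq a$ and variance at most $\delta Na'$. Since $ra'\geq8\Lambda N$, Chebyshev's inequality shows that $S_r\geq4\Lambda N$ with conditional probability at least $1/2$.
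\end{proof}

The last lemma of this section provides the peaks that we need.

\begin{lemma}\label{lem:peaks}
\ \begin{enumerate}
\item[\rm(a)] Assume that $m\beta>1$ and $\sum_i2^iL(2^i)^{-m}=\infty$. For any $R>1$, there is a sequence of $\beta$-peaks $(N_i)$ with $N_{i+1}\geq RN_i$ and $\sum_iN_iL(N_i)^{-m}=\infty$.
\item[\rm(b)] Let $D\in\NN$ and $0<\alpha<\beta/(3D)$. Assume that $L(N)\leq N^\alpha$ for arbitrarily large $N$. Then there are arbitrarily large $X$ such that $X,X^2,\dots,X^D$ are all $\beta$-peaks and $L(X^D)\leq X^{2\alpha D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a peak $z_j$ in each interval $[2^j,2^{j+1})$ that contains one. Let $y_i$ minimize $L(y)y^{-\beta}$ on $[1,2^i]$. Then $y_i$ is a peak. If $y_i\in[2^j,2^{j+1})$, then $j\leq i$ and
\[\frac{2^i}{L(2^i)^m}\leq\frac{y_i}{L(y_i)^m}\Bigl(\frac{2^i}{y_i}\Bigr)^{1-m\beta}\leq C\,\frac{z_j}{L(z_j)^m}\,2^{(i-j)(1-m\beta)}.\]
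Summing over $i$ gives $\sum_jz_jL(z_j)^{-m}=\infty$. It remains to restrict $j$ to a suitable residue class modulo a large integer.

\smallskip
(b) For $t\geq0$, let $\psi(t):=\log L(e^t)-\beta t$ and $\psi_*(t):=\min_{[0,t]}\psi$. The number $e^t$ fails to be a peak exactly when $t$ lies in the open set $B:=\{\psi>\psi_*\}$. The function $\psi_*$ vanishes at $0$, is $\beta$-Lipschitz, and is locally constant on $B$. Take $N=e^{Dt_1}$ large with $L(N)\leq N^\alpha$. Then
\[\beta\,\bigl|[0,Dt_1]\setminus B\bigr|\geq-\psi_*(Dt_1)\geq(\beta-\alpha)Dt_1,\]
so $|B\cap[0,Dt_1]|\leq\alpha Dt_1/\beta<t_1/3$. Note that $\sum_{x\leq d\leq2x}1/d\leq3/2$ for every $x>0$. Hence the set of $t\in[t_1/2,t_1]$ such that $dt\in B$ for some $d\in\{1,\dots,D\}$ has measure at most
\[\sum_{d=1}^D\frac1d\,\bigl|B\cap[dt_1/2,dt_1]\bigr|\leq\frac32\,\bigl|B\cap[0,Dt_1]\bigr|<\frac{t_1}2.\]
Choose $t\in[t_1/2,t_1]$ outside this set, and put $X:=e^t$. Then $L(X^D)\leq N^\alpha\leq X^{2\alpha D}$.
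\end{proof}

\section{Polynomial recurrence}\label{sec:recurrence}

\subsection{Notation}
Let $T$ be an aperiodic Markov shift. Let $k\geq1$, and let $p_0,\dots,p_k\in\ZZ[x]$ have nonconstant pairwise differences. We number them so that $p_0(n)<\dots<p_k(n)$ for large $n$, and we set
\[q_j:=p_j-p_{j-1},\qquad d_j:=\deg q_j,\qquad D:=\max_jd_j.\]
Thus $D$ is the largest degree of a difference $p_i-p_j$. The family is called \textbf{homogeneous} if all these differences have degree $D$, or equivalently if $d_j=D$ for all $j$. Constants may now depend on the polynomials.

\subsection{The recurrence theorem}
In the aperiodic case there is no congruence obstruction. So the polynomials need not vanish at $0$, and the sets may be different.

\begin{theorem}\label{thm:main}
Assume that the conservative index of $T$ is at least $m\in\NN$, and that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $m>3(k+3)D$;
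\item[\rm(b)] the family is homogeneous, $D\geq2$ and $m\geq\max(kD,4)$.
\end{enumerate}
Then, for any sets $A_0,\dots,A_k$ of positive measure, the integers $n\geq1$ such that
\begin{equation}\label{eq:rec}
\mu\Bigl(\bigcap_{j=0}^kT^{-p_j(n)}A_j\Bigr)>0
\end{equation}
form a set of positive upper density.
\end{theorem}

We prepare the proof with two statements. In both, $\beta$ is fixed with $0<\beta<\min(1/3,1/(k+1))$, so that $k\sigma<1$. A number $X\geq1$ is called \textbf{good} if $X^{d_1},\dots,X^{d_k}$ are $\beta$-peaks. We put
\[g(X):=\prod_{j=1}^k\frac1{L(X^{d_j})},\qquad F^i_n:=\{p_j(n)-p_i(n):\ 0\leq j\leq k\}.\]

\begin{lemma}\label{lem:pairs}
There are $\delta\in(0,1)$, $Q\in\NN$ and $R\geq2$ such that the following hold for every large good $X$, every integer $n\in[X,(1+\delta)X]$ and every $i\in\{0,\dots,k\}$.
\begin{enumerate}
\item[\rm(i)] $u(F_n^i)\leq Cg(X)$.
\item[\rm(ii)] If $n'=n+h\leq(1+\delta)X$ with $h\geq Q$, then $u(F_n^i\cup F_{n'}^i)\leq Cg(X)^2(X/h)^{k\sigma}$.
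\item[\rm(iii)] If the family is homogeneous, $X'\geq RX$ is good and $n'\in[X',(1+\delta)X']$, then $u(F_n^i\cup F_{n'}^i)\leq Cg(X)g(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:uF} and Theorem \ref{thm:peak}(a), we only need lower bounds for the gaps between consecutive points. For (i), the gaps are the numbers $q_j(n)\geq cX^{d_j}$.

For (ii), we show that the union has $2k$ gaps, and that each $j\in\{1,\dots,k\}$ accounts for one gap at least $cX^{d_j}$ and another at least $chX^{d_j-1}$. The theorem, applied at the peaks $X^{d_j}$, then gives the result. The points on the two sides of $0$ are treated in the same way, so we consider the right side.

Put $P_j:=p_j-p_i$. Divide $\{i+1,\dots,k\}$ into blocks according to the leading term of $P_j$; these blocks are intervals. Let $\{a,\dots,b\}$ be a block, with leading term $\rho x^d$. The polynomial $P_{a-1}$ is zero, or has degree less than $d$, or has degree $d$ and a smaller leading coefficient. So $d_a=d$, and if $\delta$ is small enough,
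\[P_a(n)-P_{a-1}(n')\geq cX^d.\]
Since $P_b-P_a$ has degree less than $d$, we also have, for $Q$ large enough,
\[P_a(n')-P_b(n)\geq\frac\rho2\,hX^{d-1}-CX^{d-1}\geq\frac\rho4\,hX^{d-1}.\]
Hence the points are ordered as follows:
\[P_{a-1}(n')<P_a(n)<\dots<P_b(n)<P_a(n')<\dots<P_b(n').\]
The two gaps just estimated are assigned to $j=a$. For $a<j\leq b$, we assign to $j$ the gaps $q_j(n)$ and $q_j(n')$, which are both at least $cX^{d_j}\geq chX^{d_j-1}$.

For (iii), all the $P_j$ with $j\neq i$ have degree $D$. If $R$ is large, each nonzero point of $F^i_{n'}$ is at least twice as far from $0$ as every point of $F_n^i$. The union then has $k$ gaps at least $cX^D$ and $k$ other gaps at least $cX'^D$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $A_0,\dots,A_k\subset\Omega_0$ have positive measure. There are $c>0$ and $X_1$ with the following property. Let $H\geq Q$, and let $\cX$ be a finite set of good numbers larger than $X_1$. For $X\in\cX$, let $\cN_X$ be a set of at least $\delta X/(4H)$ integers of $[X,(1+\delta)X]$, at mutual distances at least $H$. Assume that
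\[\Gamma:=\sum_{X\in\cX}\#\cN_X\,g(X)\geq1.\]
If $\#\cX>1$, assume also that the family is homogeneous and that $X'\geq RX$ for all $X<X'$ in $\cX$. Then, for some $X\in\cX$, at least $c\,\#\cN_X$ elements of $\cN_X$ satisfy \eqref{eq:rec}.
\end{proposition}
\begin{proof}
Let $\cN:=\bigcup_X\cN_X$. For $0\leq i\leq k$, define
\[Z_i:=\sum_{n\in\cN}\ \prod_{t\in F_n^i}\mathbf 1_{\Omega_0}\circ T^t.\]
Since $k\sigma<1$, for each $n\in\cN_X$ we have
\[\sum_{n'\in\cN_X\setminus\{n\}}\Bigl(\frac X{|n'-n|}\Bigr)^{k\sigma}\leq2\sum_{1\leq l\leq X/H}\Bigl(\frac X{lH}\Bigr)^{k\sigma}\leq C\,\frac XH\leq C\,\#\cN_X.\]
So Lemma \ref{lem:pairs} gives
\begin{equation}\label{eq:L2}
\int Z_i^2\,d\mu=\sum_{n,n'\in\cN}u(F_n^i\cup F_{n'}^i)\leq C(\Gamma+\Gamma^2)\leq C_1^2\,\Gamma^2.
\end{equation}

For $r\geq1$, partition $\Omega_0$ (mod $0$) according to the $r$ excursions from $o$ preceding time $0$ and the $r$ excursions following it. These countable partitions increase with $r$ and generate the measurable sets. Given $\eta>0$, we may therefore choose $r$ and finite unions $B_j$ of atoms of the $r$-th partition such that $\mu(A_j\triangle B_j)\leq\eta$.

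Let $W_j\subset B_j$ be an atom. It is a cylinder prescribing the coordinates in an interval $[-a_j,b_j]$, with the state $o$ at both ends. For large $n$, the Markov property gives
\[\mu\Bigl(\bigcap_jT^{-p_j(n)}W_j\Bigr)=\prod_{j=0}^k\mu(W_j)\prod_{j=1}^ku_{q_j(n)-b_{j-1}-a_j}.\]
There is $\Lambda$, depending only on the polynomials, such that $2X^{d_j}/\Lambda\leq q_j(n)\leq\Lambda X^{d_j}$ for $n\in[X,2X]$ and $X$ large. We apply Theorem \ref{thm:peak}(b) and sum over the finitely many atoms. If $X_1$ is large enough, depending on the sets $B_j$, then
\[\mu\Bigl(\bigcap_jT^{-p_j(n)}B_j\Bigr)\geq c_0\,g(X)\prod_j\mu(B_j)\qquad\text{for }n\in\cN_X.\]
Neither $c_0$ nor $C_1$ depends on the sets $B_j$. Using the invariance of $\mu$, the Cauchy--Schwarz inequality and \eqref{eq:L2}, we obtain
\begin{align*}
\sum_{n\in\cN}\mu\Bigl(\bigcap_jT^{-p_j(n)}A_j\Bigr)&\geq c_0\Gamma\prod_j\mu(B_j)-\sum_{i=0}^k\int_{B_i\setminus A_i}Z_i\,d\mu\\
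&\geq\Gamma\Bigl(c_0\prod_j\mu(B_j)-(k+1)C_1\sqrt\eta\Bigr).
\end{align*}
We fix $\eta$ so small that this is at least $c_2\Gamma$, where $c_2:=\frac{c_0}2\prod_j\mu(A_j)$. Then, for some $X\in\cX$, the sum over $\cN_X$ is at least $c_2\,\#\cN_X\,g(X)$. Each of its terms is at most $Cg(X)$ by Lemma \ref{lem:pairs}(i), so at least $(c_2/C)\,\#\cN_X$ terms are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By ergodicity, there are integers $t_j$ such that $T^{t_j}A_j\cap\Omega_0$ has positive measure. Replacing $A_j$ by this set and $p_j$ by $p_j+t_j$, we may assume that $A_j\subset\Omega_0$. We apply Proposition \ref{prop:second} with $H:=Q$ and $\cN_X:=Q\ZZ\cap[X,(1+\delta)X]$. It is enough to find sets $\cX$ as in that proposition with $\min\cX$ arbitrarily large, since each of them gives a number $X$ such that at least $cX$ integers of $[X,2X]$ satisfy \eqref{eq:rec}.

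\smallskip
(a) Take $\beta:=1/(k+3)$, and choose $\alpha$ with $1/m<\alpha<\beta/(3D)$. By Proposition \ref{prop:powers} and Lemma \ref{lem:peaks}(b), there are arbitrarily large good $X$ such that
\[g(X)\geq L(X^D)^{-k}\geq X^{-2\alpha kD}\geq X^{-2/3}.\]
For such $X$, the set $\cX:=\{X\}$ satisfies $\Gamma\geq cX^{1/3}$, which is at least $1$ when $X$ is large.

\smallskip
(b) Since $D\geq2$, we have $m>\max(3,k+1)$. So we can choose $\beta$ with $1/m<\beta<\min(1/3,1/(k+1))$. By Proposition \ref{prop:powers} and Lemma \ref{lem:peaks}(a), there are $\beta$-peaks $N_i$ with $N_{i+1}\geq R^DN_i$ and $\sum_iN_iL(N_i)^{-m}=\infty$. The numbers $Y_i:=N_i^{1/D}$ are good, and since $m\geq kD$,
\[Y_i\,g(Y_i)=\bigl(N_iL(N_i)^{-kD}\bigr)^{1/D}\geq\min\bigl(1,N_iL(N_i)^{-m}\bigr).\]
Thus $\sum_iY_i\,g(Y_i)=\infty$. For any large $i_0$, we can therefore take $\cX:=\{Y_{i_0},\dots,Y_{i_1}\}$ with $i_1$ large enough.
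\end{proof}

\subsection{Consequences}
We now remove the aperiodicity assumption and obtain the characterization announced in the introduction.

\begin{corollary}\label{cor:main}
For any Markov shift $T$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ is polynomially recurrent.
\item[\rm(ii)] $T$ is multiply recurrent.
\item[\rm(iii)] $T$ has infinite conservative index.
\item[\rm(iv)] $\liminf_{N\to\infty}\log\EE\min(\tau,N)/\log N=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{thm:AN}. Let $r$ be the period of the chain. Proposition \ref{prop:powers}, applied to $\tau/r$, shows that (iii) implies (iv). Conversely, Fact \ref{fact:erickson} and H\"older's inequality give $\sum_{n<N}u_n^m\geq NL(N)^{-m}$ for $N\in\NN$, so (iv) implies (iii).

Assume (iii). Let $p_0=0,p_1,\dots,p_k\in\ZZ[x]$ be distinct and vanish at $0$; their differences are then nonconstant. Let $\Omega'$ be the set of $x$ such that $x_0$ lies in the cyclic class of $o$. The restriction of $T^r$ to $\Omega'$ is the Markov shift of the chain of blocks $(x_{rn},\dots,x_{rn+r-1})$. This chain is irreducible, recurrent and aperiodic. Its shift has infinite conservative index, because powers of a conservative transformation are conservative. A set $A$ of positive measure has a translate meeting $\Omega'$ in positive measure. We apply Theorem \ref{thm:main}(a) to this intersection and to the polynomials $p_j(rx)/r\in\ZZ[x]$, and (i) follows.
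\end{proof}

The same reduction applies with a finite index. So Theorem \ref{thm:main} remains true for periodic chains when all the $p_j$ vanish at $0$ and all the $A_j$ are equal.

In the aperiodic case, the integer $n$ can also be taken in a prescribed thin set.

\begin{corollary}
Let $T$ be an aperiodic Markov shift of infinite conservative index, and let $(r_i)$ be an increasing sequence of positive integers with $r_{i+1}-r_i=O(r_i^{1-\veps})$ for some $\veps\in(0,1)$. For any polynomials $p_j\in\ZZ[x]$ with nonconstant differences and any sets $A_j$ of positive measure, \eqref{eq:rec} holds for infinitely many $n=r_i$. In particular, it holds for infinitely many primes.
\end{corollary}
\begin{proof}
Follow the proof of Theorem \ref{thm:main}(a), with $\alpha$ so small that $g(X)\geq X^{-\veps/4}$. Take $H:=X^{1-\veps/2}$, and form $\cN_X$ by choosing one term $r_i$ in each interval $[X+2lH,X+(2l+1)H]$, $l\geq0$, contained in $[X,(1+\delta)X]$. For large $X$ we have $\#\cN_X\geq\delta X/(4H)$ and $\Gamma\geq1$, so Proposition \ref{prop:second} applies. The gap between a prime $p$ and the next one is $O(p^{0.525})$ by \cite{BHP}.
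\end{proof}

For our last consequence we use a theorem of Meyerovitch \cite[Theorem 1.2]{Me}: \emph{a measure preserving extension of an invertible polynomially recurrent transformation is polynomially recurrent}. In that paper the integer $n$ is only required to be nonzero. This makes no difference, as one sees by adding the polynomials $p_j(-x)$ to the family.

For $x\in\Omega_0$, let $\mathcal R(x):=\{n\geq0:\ x_n=o\}$. A set $B\subset\mathcal R(x)$ has \textbf{positive relative upper density} if
\[\limsup_{N\to\infty}\frac{\#(B\cap[0,N])}{\#(\mathcal R(x)\cap[0,N])}>0.\]

\begin{corollary}\label{cor:relative}
Let $T$ be a Markov shift.
\begin{enumerate}
\item[\rm(1)] If $\sum_nu_n^m=\infty$ for all $m$, then almost every $x\in\Omega_0$ has the following property. For every $B\subset\mathcal R(x)$ of positive relative upper density and all $p_1,\dots,p_k\in\ZZ[x]$ vanishing at $0$, there are $a\in B$ and $n\geq1$ such that $a+p_j(n)\in B$ for all $j$.
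\item[\rm(2)] If $\sum_nu_n^m<\infty$ for some $m\in\NN$, then for almost every $x\in\Omega_0$, some subset of $\mathcal R(x)$ of positive relative upper density contains no arithmetic progression of length $m+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We use Furstenberg's correspondence argument \cite{Fu}. The first return map to $\Omega_0$ is ergodic, so almost every $x\in\Omega_0$ satisfies Birkhoff's theorem for this map and all cylinders. Fix such an $x$ and a set $B$ as in the statement. Let $\widetilde T$ be the product of the shifts on $\Omega\times\{0,1\}^\ZZ$, and let $Y:=\Omega_0\times\{0,1\}^\ZZ$. Let $\nu_J$ be the uniform measure on the first $J$ visits of the forward orbit of $(x,\mathbf 1_B)$ to $Y$, counted with multiplicity.

The first marginals of the $\nu_J$ converge weakly to $\mu|_{\Omega_0}$, so $(\nu_J)$ is tight. It has a limit point $\nu_0$ that gives positive measure to the clopen set $A:=\{(z,y)\in Y:\ y_0=1\}$. The first return map to $Y$ is continuous on an open set of full $\nu_0$-measure, so it preserves $\nu_0$. Hence
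\[\nu:=\sum_{n\geq0}\widetilde T^n_*\bigl(\nu_0|_{\{\tau>n\}}\bigr)\]
is $\widetilde T$-invariant, coincides with $\nu_0$ on $Y$, and projects onto $\mu$. By Corollary \ref{cor:main} and Meyerovitch's theorem, there is $n\geq1$ such that the clopen set $A\cap\bigcap_j\widetilde T^{-p_j(n)}A$ has positive $\nu_0$-measure. It then has positive $\nu_J$-measure for some $J$, which gives the required $a$.

\smallskip
(2) The chain is null recurrent. Let $A$ be given by Lemma \ref{lem:nonrec} for $F_n=\{0,n,\dots,mn\}$. The set $\{n\geq0:\ T^nx\in A\}$ contains no progression of length $m+1$, and by Birkhoff's theorem it almost surely has relative density $\mu(A)>0$.
\end{proof}

\section{Examples}\label{sec:examples}

The two examples below show that the bound $\max(kD,4)$ in Theorem \ref{thm:main}(b) is optimal for all $k\geq1$ and $D\geq2$. The first one accounts for the term $kD$.

\begin{example}\label{ex:kaluza}
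For $k\geq1$ and $D\geq2$, there are an aperiodic Markov shift of conservative index $kD-1$ and a set $A$ of positive measure such that $\bigcap_{j=0}^kT^{-jn^D}A=\varnothing$ for all $n\geq1$.
\end{example}
\begin{proof}
The sequence $u_n:=(n+1)^{-1/(kD-1)}$ is bounded and log-convex, with $u_0=1$. By Kaluza's theorem \cite{Ka}, it is a renewal sequence. Since $u_1>0$, $u_n\to0$ and $\sum u_n=\infty$, it comes from an aperiodic null recurrent chain, whose conservative index is $kD-1$. Finally $\sum_n(u_{n^D})^k<\infty$, so Lemma \ref{lem:nonrec} applies.
\end{proof}

The second example accounts for the term $4$. Its renewal sequence is concentrated near multiples of very large integers, which are chosen at random.

\begin{example}\label{ex:cube}
There is an aperiodic Markov shift $T$ such that $T\times T\times T$ is conservative and, for every $p\in\ZZ[x]$ of degree at least $2$, some set $A$ of positive measure satisfies $A\cap T^{-p(n)}A=\varnothing$ for all $n\geq1$ with $p(n)\neq0$.
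\end{example}
\begin{proof}
Start from $N_1:=1$ and $f_2:=1/4$. For $j\geq2$, define successively
\[s_j:=\frac{4N_{j-1}}{f_j},\qquad I_j:=\bigl\lceil e^{js_j^2}\bigr\rceil,\qquad f_{j+1}:=\frac{f_j}{4I_j},\qquad N_j:=\bigl\lceil4^jf_{j+1}^{-3}\bigr\rceil.\]
Let $f_1:=1-\sum_{j\geq2}f_j\in(0,1)$. Choose integers $n_j\in[N_j,2N_j)$ independently and uniformly at random; in particular $n_1=1$. Let $\tau$ take the value $n_j$ with probability $f_j$, and call a step of size $n_j$ a step of type $j$.

\smallskip
We first show that $\sum_nu_n^3=\infty$ for every choice of $(n_j)$. Fix $j\geq2$, and cut the sequence of steps into runs, each ending with its first step of type at least $j$. Let $Y_i$ be the sum of the steps of type less than $j$ in the $i$-th run. The $Y_i$ are independent and identically distributed, and they are independent of the types of the final steps of the runs. The length of a run is geometric, with second moment at most $2/f_j^2$, so $\operatorname{Var}Y_i\leq8N_{j-1}^2/f_j^2\leq s_j^2$. A run ends with a type larger than $j$ with probability at most $2f_{j+1}/f_j=1/(2I_j)$.

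For $1\leq i\leq I_j$, let $W_i$ be the set of integers at distance at most $2s_j\sqrt i$ from $i(n_j+\EE Y_1)$. With probability at least $1/2$, the first $i$ runs all end with type $j$. By Chebyshev's inequality, the walk is therefore in $W_i$ at the end of the $i$-th run with probability at least $3/8$. Since $\#W_i\leq5s_j\sqrt i$, H\"older's inequality gives
\[\sum_{n\in W_i}u_n^3\geq\frac{(3/8)^3}{25\,s_j^2\,i}.\]
The sets $W_i$ are disjoint, because $n_j\geq(4I_j)^3>4s_j\sqrt{I_j}$. Hence $\sum_nu_n^3\geq c\,s_j^{-2}\log I_j\geq cj$ with an absolute constant $c$, and $j$ is arbitrary.

\smallskip
Now let $p$ have degree at least $2$. An interval of length $y\geq1$ contains $|p(n)|$ for at most $C\sqrt y$ integers $n\geq1$, where $C$ depends only on $p$. We estimate the expectation of
\[V_r:=\#\{n\geq1:\ |p(n)|=S_r\}\]
over both the types of the steps and the integers $n_j$. Condition on the types of the first $r\geq1$ steps. Suppose that the largest one is $j\geq2$ and that it occurs $i$ times. Given the integers $n_l$ for $l\neq j$, the sum $S_r$ is uniformly distributed on $N_j$ points of an interval of length $iN_j\leq rN_j$. So the conditional expectation of $V_r$ is at most $C\sqrt{r/N_j}$.

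The largest type is $j$ with probability at most $(1-f_{j+1})^r$. It is $1$ with probability $f_1^r$, and we always have $V_r\leq C$. Therefore
\begin{align*}
\EE\sum_nu_{|p(n)|}=\sum_{r\geq0}\EE V_r&\leq C+C\sum_{j\geq2}N_j^{-1/2}\sum_{r\geq1}\sqrt r\,(1-f_{j+1})^r\\
&\leq C+C\sum_{j\geq2}N_j^{-1/2}f_{j+1}^{-3/2}<\infty.
\end{align*}
There are countably many polynomials, so we can fix $(n_j)$ such that $\sum_nu_{|p(n)|}<\infty$ for all of them. The corresponding chain is aperiodic because $f_1>0$, and null recurrent because $u_{n^2}\to0$. We conclude by applying Lemma \ref{lem:nonrec} to the sets $\{0,p(n)\}$ with $p(n)\neq0$.
\end{proof}

For families that are not homogeneous, we have determined the required index only up to a constant factor. The least index that guarantees recurrence for all families of $k$ polynomials of degree at most $D\geq2$ vanishing at $0$ lies between $\max(kD,4)$ and $3(k+3)D+1$.

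\begin{question}
Is this least index equal to $\max(kD,4)$?
\end{question}

\end{document}
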